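\documentclass[runningheads,11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\X{\mathsf{X}}
\def\O{\mathrm{O}}
\def\E{\mathbb{E}}
\def\TV{\mathrm{TV}}
\def\KL{\mathrm{KL}}
\def\poly{\mathrm{poly}}
\def\eps{\epsilon}

\begin{document}
\title{Streaming Estimation of Lempel-Ziv Size:\\ Small Space, Optimal Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The number $z$ of phrases in the LZ77 factorization is a standard measure of
how compressible a string is. We show that $z$ can be estimated accurately in
near-linear time and polylogarithmic space, and we determine how many passes
over the input this takes. For a string of length $n$, two passes give a
$(3+\eps)$-approximation, whereas one pass gives no constant factor. For every
constant factor strictly between $1$ and $2$, the number of passes needed is
$\Theta(\log n/\log\log n)$. The best factor previously known in near-linear
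time and polylogarithmic space was $\O(\log n)$, even with random access to the
string.
\end{abstract}

\section{Introduction}

The size $z$ of the LZ77 factorization controls the space of many compressed
indexes and the running time of many algorithms on compressed text. One would
like to know it before committing the memory needed to compress or index a large
collection. K\"arkk\"ainen, Kempa and Puglisi~\cite{kkp} closed their paper on
linear time factorization by asking for a scalable and accurate estimate of $z$
that avoids computing the factorization. This paper answers that question in the
streaming model.

\paragraph{Related work.}
Fast algorithms that construct a factorization use a lot of memory. The exact
algorithm of Kempa and Kociumaka~\cite{kk} and the $3$-approximation of
Ellert~\cite{ellert,en} use space proportional to the text. Fischer et
al.~\cite{fggk} find a factorization with at most $(1+\eps)z$ phrases in
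$\O(\eps^{-1}n\log n)$ time. They need random access and $\O(z)$ words, and $z$
can be linear in $n$.

Estimators with less space count distinct substrings, following Raskhodnikova et
al.~\cite{rrrs}. If $d_k$ is the number of distinct substrings of length $k$,
then $\delta=\max_k d_k/k$ satisfies $\delta\le z=\O(\delta\log n)$~\cite{knp}.
Becker et al.~\cite{becker} approximate $\delta$ within $1\pm\eps$, either in
near-linear time and polylogarithmic space with random access, or in one pass
with $\O(\sqrt n\log n)$ words. This gives $z$ within a factor $\O(\log n)$, and
no function of the numbers $d_k$ does better. Indeed, reversing a string
preserves every $d_k$, and Shibata and Fujie~\cite{sf} showed that it can change
$z$ by a factor $\Omega(\log n)$.

\paragraph{Our contribution.}
We give two algorithms and two matching lower bounds on the number of passes.
With polylogarithmic space they give the following picture.
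\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Approximation factor & Passes necessary and sufficient & Theorems\\
\hline
any constant $\alpha>3$ & $2$ & \ref{thm:two} and \ref{thm:lb1}\\
any constant $1<\alpha<2$ & $\Theta(\log n/\log\log n)$ & \ref{thm:many} and \ref{thm:lb2}\\
\hline
\end{tabular}
\end{center}
Both algorithms take $n\log^{\O(1)}n$ time and write nothing outside their
working memory. To our knowledge, no constant factor was known within this time
and space even with random access. The lower bounds are unconditional and extend
to polynomial space. One pass needs $n^{\Omega(1)}$ bits for any constant factor,
and any constant number of passes needs $n^{\Omega(1)}$ bits for any constant
factor below~$2$.

The algorithms rest on a factorization with at most $3z$ phrases that splits
into short segments. Each segment is determined by $\O(\log^2n)$ substring
searches, all of which can be prepared in the first pass. We sample segments
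through the distinct symbols of a grammar that is never stored. The harder lower
bound uses a round elimination argument for a three-party problem in which any
two of the parties, once merged, could find the answer cheaply.

Several ingredients are borrowed. The binary subdivision of the text, its
cherries, and the refinement of a coarse factorization block by block come from
Fischer et al.~\cite{fggk}. The grammar and the method of bounding its size are
Je\.z's recompression~\cite{jez}, in the randomized form of~\cite{gkkls}. We also
use streaming pattern matching~\cite{pp,bg} and sampling of distinct
elements~\cite{gt,bjkst}. The lower bounds build on the arguments for augmented
indexing and greater-than~\cite{mnsw,sv}.

\section{Preliminaries}

\paragraph{Strings.}
The input is $\X[1..n]$, with $n\ge2$, over an integer alphabet of size
$n^{\O(1)}$. \emph{Boundary} $i\in[0..n]$ lies just after position $i$. The
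\emph{fragment} $(a,b]$ is the occurrence of $\X[a+1..b]$ between boundaries $a$
and $b$. Its \emph{inner} boundaries are $a+1,\dots,b-1$. We write $Y^R$ for the
reversal of $Y$. Logarithms are binary, and $0<\eps\le1$.

\paragraph{LZ77.}
A fragment is \emph{fresh} if it has length at least two and its string has no
occurrence starting further left. A fragment containing a fresh fragment is
fresh. Let $z(F)$ be the least number of non-fresh fragments that partition a
fragment $F$. Since non-freshness passes to subfragments, this minimum is attained
by repeatedly taking the longest non-fresh prefix. For $F=(0,n]$ this greedy
partition is the LZ77 factorization, so $z=z((0,n])$.

Every fresh fragment has an LZ77 phrase boundary among its inner boundaries.
Hence $k$ fresh fragments with disjoint sets of inner boundaries imply $z>k$.
\emph{Padding} a string with a run of a new letter increases $z$ by at most two
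and keeps fresh fragments fresh.

\paragraph{Model.}
An algorithm knows $n$ and reads $\X$ from left to right in each pass. It is an
\emph{$\alpha$-approximation} if, for every input, its output lies in
$[z,\alpha z]$ with probability at least $2/3$. A word has $\O(\log n)$ bits. The
lower bounds use the alphabet $[1..n]$ and count only the $S\ge1$ bits kept
between symbols. Computation, random bits and the current position are free.

\paragraph{Fingerprints.}
The \emph{name} of a string is its length together with its Karp--Rabin
fingerprint~\cite{kr}. With $\O(\log n)$-bit fingerprints, distinct substrings of
$\X$ have distinct names with probability at least $0.99$. We assume this event
from now on. Let $\phi(i)$ be the fingerprint of $\X[1..i]$. The name of $(a,b]$
can be computed from $a$, $b$, $\phi(a)$ and $\phi(b)$.

\begin{lemma}[\cite{pp,bg}]\label{lem:test}
Given $\phi$ at $a$, at $b$ and at all $a+2^i\le b$, one pass decides whether
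$(a,b]$ is fresh, using $\O(\log n)$ words and polylogarithmic time per symbol.
\end{lemma}
\begin{proof}
We recall the method. Let $P_0,P_1,\dots$ be the prefixes of $\X[a+1..b]$ of
lengths $1,2,4,\dots$, ending with the whole string. Their names are known.
Queue $i$ holds the occurrences of $P_i$ that have been read but cannot yet be
tested for $P_{i+1}$. They lie in a window of length at most $2|P_i|$, so their
starts form an arithmetic progression, with the same string between consecutive
starts. The queue, including $\phi$ at each start, thus fits in $\O(1)$ words.
Once $|P_{i+1}|$ symbols have been read from the oldest start, a comparison of
names promotes or discards it. This finds the leftmost occurrence of the whole
string. \qed
\end{proof}

\paragraph{Information.}
We use the chain rules for mutual information $\mathrm I$ and relative entropy
$\KL$, and Pinsker's inequality in the form $\TV\le\sqrt{\KL}$, where $\TV$ is
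total variation distance. Entropy is denoted by $\mathrm H$.

\section{Two-Pass Algorithm}\label{sec:two}

We first describe the quantity that the algorithm estimates, and then how to
sample from it.

\paragraph{A local factorization.}
Split $(0,n]$ recursively, dividing $(a,b]$ into two \emph{halves} at its
\emph{midpoint} $\lfloor(a+b)/2\rfloor$, until single positions remain. The
resulting fragments are \emph{cells}, and they form a binary tree. The root is
fresh, and the fresh cells are closed under taking ancestors. (A cell counts as
its own ancestor.)

A \emph{cherry} is a fresh cell with two non-fresh halves. The cherries
$C_1,\dots,C_c$, listed from left to right, are disjoint, and every fresh cell
contains one. A \emph{tile} is a maximal non-fresh cell. The tiles partition
$(0,n]$, and the boundaries between them are exactly the midpoints of the fresh
cells.

For each $i<c$, cut the text at the midpoint of the lowest common ancestor of
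$C_i$ and $C_{i+1}$. This gives \emph{segments} $Z_1,\dots,Z_c$ with
$C_i\subseteq Z_i$. Partition each segment into the fewest possible non-fresh
unions of consecutive tiles, choosing them greedily from the left. Call the
result $\mathcal L$, and let $\bar z$ be its number of phrases.

\begin{lemma}\label{lem:three}
$z\le\bar z\le3z$.
\end{lemma}
\begin{proof}
The phrases of $\mathcal L$ are not fresh, so $z\le\bar z$. Suppose a segment has
$t$ LZ77 boundaries among its inner boundaries. It contains a cherry, so $t\ge1$.
Cut the segment at these boundaries, replacing any that is inner to a tile by the
two ends of that tile. Each piece is a single tile, or a union of tiles within
one LZ77 phrase. So no piece is fresh, and there are at most $2t+1\le3t$ pieces.
Summing over the segments gives the claim. \qed
\end{proof}

The \emph{grid} $G(m)$ of a boundary $m$ consists of the ends and midpoints of
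all cells $(a,b]$ with $a\le m\le b$. It has $\O(\log n)$ elements. The
\emph{view} from $m$ tells, for every fragment with both ends in $G(m)$, whether
it is fresh.

\begin{lemma}\label{lem:view}
The view from $m$ determines whether $m$ is an inner boundary of a cherry. If it
is, the view determines that cherry, its segment, and the phrases of $\mathcal L$
in the segment. There are at most $\lceil\log n\rceil+1$ such phrases.
\end{lemma}
\begin{proof}
The view shows the status of every cell to which $m$ is inner, and of both its
halves. This proves the first claim and identifies the cherry $C_i$. The right
end of $Z_i$ is the midpoint of the lowest ancestor that has $C_i$ in its left
half and has a fresh right half. It is $n$ if no such ancestor exists. The left
end is found symmetrically.

Let $N$ be a fresh cell that is not an ancestor of $C_i$. Then $N$ is disjoint
from $C_i$, say to its right, and it contains a later cherry. Let $A$ be the
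lowest common ancestor of $C_i$ and $C_{i+1}$. The cell $N$ is not an ancestor of
$A$, so it is disjoint from $A$ or lies in one half of $A$. As it contains a
later cherry, it lies to the right of the midpoint of $A$, and hence outside
$Z_i$.

Thus the tile boundaries inner to $Z_i$ are exactly those midpoints of ancestors
of $C_i$ that are inner to $Z_i$. There are at most $\lceil\log n\rceil$ of them,
and they belong to $G(m)$, as do the ends of $Z_i$. The view therefore answers
every question asked by the greedy partition. \qed
\end{proof}

\paragraph{Anchors.}
To estimate $\bar z$ we would like to sample cherries, but we cannot recognize
one when we first read it. We sample from a slightly larger set instead.

Define partitions of the text into \emph{blocks} at levels $0,1,\dots,H$. At
level $0$ the blocks are single positions. Level $k+1$ is obtained from level $k$
by removing the boundary between adjacent blocks with strings $U$ and $U'$ if
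\begin{itemize}
\item $k$ is even and $U=U'$, or
\item $k$ is odd, $g_k(U)=0$ and $g_k(U')=1$.
\end{itemize}
Here $g_k$ maps names to pairwise independent uniform bits, and is chosen
independently for each $k$.

The fate of a boundary depends only on the two adjacent blocks. By induction, the
way a level-$k$ block is partitioned at each lower level depends only on its
string. We call this property \emph{consistency}. It implies that adjacent blocks
at an odd level have different strings. Otherwise both would be runs of the same
block of the previous level, and they would have been merged. So in an odd step
each boundary between blocks is removed with probability $1/4$. For a suitable
$H=\O(\log n)$, level $H$ is a single block with probability at least $0.99$.

A \emph{node} is a block formed by merging two or more blocks, its
\emph{children}. Its \emph{split point} is the right end of its first child. By
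consistency, nodes with equal strings are formed at the same level. An
\emph{anchor} is a node that is leftmost among the nodes with its string. Let $V$
be the set of anchors. A node \emph{catches} a fragment $F$ if it contains $F$
and its split point is inner to $F$.

\begin{lemma}\label{lem:anchors}
If level $H$ is a single block, every fresh fragment is caught by exactly one
anchor. Moreover, $\E|V|=\O(z\log n)$.
\end{lemma}
\begin{proof}
Only the lowest node $N$ containing a fresh fragment $F$ can catch it. The node
$N$ is fresh, so it is an anchor, and $F$ lies in no single child. If $N$ has two
children, it catches $F$. Otherwise its children are equal. Then $F$ starts in
the first child, or else it would also occur one child earlier. So $N$ again
catches $F$.

For the size bound, take an LZ77 phrase of length at least two, with an earlier
occurrence $d$ positions to the left. Its \emph{core} at level $0$ is the phrase
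itself. Its core at level $k+1$ runs from the first to the last of the inner
boundaries of its level-$k$ core that survive to level $k+1$. It is empty if fewer
than two survive. By induction, each level-$k$ block of the core is still a
level-$k$ block when shifted left by $d$, because an inner boundary of the core
has the same fate as its shifted copy. By consistency, no node formed at level
$k$ inside a level-$k$ core is an anchor.

Call a boundary between level-$k$ blocks \emph{loose} if it is inner to no
level-$k$ core, and let $f_k$ count these boundaries. We have $f_0=z-1$, and each
step makes at most $2z$ further boundaries loose. An odd step removes each
already loose boundary with probability $1/4$. For even $k$ this gives
\[
\E f_{k+1}\le\E f_k+2z,\qquad \E f_{k+2}\le\tfrac34(\E f_k+2z)+2z .
\]
So $\E f_k\le14z$ for even $k$, and $\E f_k\le16z$ for all $k$. A block outside
the cores ends at a loose boundary or at $n$. Hence $\E|V|\le H(16z+1)$. \qed
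\end{proof}

\paragraph{The first pass.}
The nodes can be reported online. Each level keeps one \emph{pending group} of
consecutive blocks that will be merged. For this group it stores the start, the
end, the end of the first block, the name of the last block and the name of the
whole group. An arriving block either extends the group or closes it and starts
the next group. A closed group is passed to the next level, and is reported as a
node if it has at least two blocks. At the end of the text we close the groups
from the bottom up. Nodes with equal strings are reported from left to right.

Choose a pairwise independent hash function from names to strings of
$\lceil\log n\rceil$ bits. Let $V_j$ be the set of anchors whose hash begins with
$j$ zeros. Given a capacity $s\ge100$, lines 1--5 of Fig.~\ref{fig:two} compute
the least $j$ with $|V_j|\le s$, together with $A=V_j$. (We abort if there is no
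such $j$.) A node that passes the hash test and whose name is absent from $A$ is
an anchor, since an earlier node with that name would still be stored.

\begin{figure}[t]
\begin{tabbing}
00: \=\qquad\=\qquad\=\qquad\=\kill
\textbf{Algorithm \texttt{Estimate}}\\
1:\>$j\leftarrow0$; $A\leftarrow\emptyset$\\
2:\>\textbf{for} each node $N$ reported in the first pass \textbf{do}\\
3:\>\>\textbf{if} the hash of $N$ begins with $j$ zeros and its name is not in $A$ \textbf{then} add $N$ to $A$\\
4:\>\>\textbf{while} $|A|>s$ \textbf{do}\\
5:\>\>\>$j\leftarrow j+1$; keep in $A$ only the nodes whose hash begins with $j$ zeros\\
6:\>in the second pass, compute the view from the split point of each $N\in A$\\
7:\>\textbf{return} $2^j\sum w(C)$, summed over the cherries $C$ caught by nodes of $A$
\end{tabbing}
\caption{Estimating the total weight of the cherries.}\label{fig:two}
\end{figure}

For each sampled split point $m$, Lemma~\ref{lem:test} needs $\phi$ on the set
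\[
G^+(m)=\bigl(G(m)\cup\{x+2^i: x\in G(m),\ i\ge0\}\bigr)\cap[0..n].
\]
Some of these boundaries lie far behind us by the time $m$ is sampled. To have
them ready, we \emph{watch} the current boundary $t$, the end of each pending
group and of its first block, and the split points in $A$. For every watched $m$
we store $\phi$ on $G^+(m)\cap[0..t]$.

When the next symbol is processed, each watched boundary is either $t+1$ or was
watched already. Moreover, if $x\in G(t+1)$ and $x\le t$, then $x\in G(t)$, since
a cell that witnesses the former also witnesses the latter. Thus
$G^+(t+1)\cap[0..t]\subseteq G^+(t)$, and we never need a discarded value. The
first pass uses $\O((s+\log n)\log^2n)$ words.

\begin{lemma}\label{lem:sample}
Fix weights $w(C)\in[0,R]$ on the cherries, with total $W\ge z$. For a suitable
$s=\O(\eps^{-2}R\log n)$, the value on line~7 lies in $[(1-\eps)W,(1+\eps)W]$
with probability at least $0.9$.
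\end{lemma}
\begin{proof}
With probability at least $0.97$, names do not collide, level $H$ is a single
block, and $|V|=\O(z\log n)$. Fix such an outcome. Each anchor catches at most
one cherry, because cherries are disjoint. Give it the weight of that cherry, or
zero if there is none. By Lemma~\ref{lem:anchors} the anchors have total weight
$W$.

Let $W_j$ be $2^j$ times the weight of $V_j$. It has mean $W$ and variance at
most $2^jRW$, and $W_0=W$. Let $j^*\ge0$ be least with $|V|/2^{j^*}\le s/100$.
As $|V|<n$, we have $j^*\le\lceil\log n\rceil$. By Markov's inequality, the final
$j$ is at most $j^*$ with probability at least $0.99$. By Chebyshev's inequality,
the probability that $|W_j-W|>\eps W$ for some $j\le j^*$ is at most
\[
\sum_{j=1}^{j^*}\frac{2^jR}{\eps^2W}\le\frac{400|V|R}{s\eps^2W},
\]
which is below $0.01$ for a suitable $s$. \qed
\end{proof}

\begin{theorem}\label{thm:two}
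There is a two-pass $(3+\eps)$-approximation of $z$ that uses
$\O(\eps^{-2}\log^5n)$ words and $\poly(\eps^{-1}\log n)$ time per symbol.
\end{theorem}
\begin{proof}
Let $w(C)$ be the number of phrases of $\mathcal L$ in the segment of $C$. Then
$W=\bar z\in[z,3z]$ and $R=\O(\log n)$. Apply Lemma~\ref{lem:sample} with error
$\eps/8$, so that $s=\O(\eps^{-2}\log^2n)$. The second pass runs
$\O(s\log^2n)$ instances of Lemma~\ref{lem:test} in parallel and obtains the
views. By Lemma~\ref{lem:view}, these reveal the caught cherries and their
weights. Divide the estimate by $1-\eps/8$. \qed
\end{proof}

\section{$(1+\eps)$-Approximation Algorithm}

With more passes we can walk from a sampled segment into the following ones and
factorize short stretches of text exactly.

\begin{theorem}\label{thm:many}
For every integer $1\le q\le\lceil\log n\rceil$ there is a
$(1+\eps)$-approximation of $z$ that makes $\O(q/\eps)$ passes. Its space and its
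time per symbol are $n^{1/q}\poly(\eps^{-1}\log n)$. In particular,
$\O(\eps^{-1}\log n/\log\log n)$ passes suffice with $\poly(\eps^{-1}\log n)$
space.
\end{theorem}
\begin{proof}
Let $k=\lceil9/\eps\rceil$. For $2-k\le i\le\bar z$, let the \emph{window} $F_i$
be the union of those phrases of $\mathcal L$ whose numbers lie in $[i..i+k-1]$.
The windows in one residue class modulo $k$ partition the text. If this partition
has $t$ cuts, the sum of $z(F_i)$ over its windows lies between $z$ and $z+t$.
Each boundary between phrases of $\mathcal L$ is a cut in exactly one class.
Therefore $W=\frac1k\sum_iz(F_i)$ satisfies
\[
z\le W\le z+\bar z/k\le(1+\eps/3)z .
\]

Assign each window to the cherry whose segment contains its first phrase. Let
$w(C)$ be the sum of $z(F_i)/k$ over the windows assigned to $C$. As
$z(F_i)\le k$, Lemma~\ref{lem:view} gives $w(C)\le\lceil\log n\rceil+k$. Apply
Lemma~\ref{lem:sample} with error $\eps/8$, and divide by $1-\eps/8$. The result
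is a $(1+\eps)$-approximation. It remains to compute $w(C)$ for the cherries
found in the first two passes. We handle them all in parallel.

Any batch of fragments can be tested for freshness in two passes: one collects
fingerprints and the other applies Lemma~\ref{lem:test}. Suppose a monotone
condition on a boundary $b$ can be evaluated by $\O(\log n)$ nonadaptive
freshness tests. Then its threshold can be found in $2q$ passes, by $q$ rounds of
search with $\O(n^{1/q})$ probes each. We use two such searches.
\begin{enumerate}
\item \emph{Next cherry.} If a cherry ends at $a$, the next one ends at the least
$b$ for which $(a,b]$ contains a fresh cell. This condition holds exactly when
one of the $\O(\log n)$ maximal cells in $(a,b]$ is fresh. The boundary $b-1$ is
then inner to the next cherry.
\item \emph{Next phrase.} The greedy phrase starting at $a$ ends at the greatest
$b$ for which $(a,b]$ is not fresh.
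\end{enumerate}
The windows assigned to $C$ lie in its segment and the next $k-1$ segments. At
most $k-1$ searches of the first kind locate the cherries of these segments. Two
more passes compute views, which give the windows by Lemma~\ref{lem:view}.
Finally, at most $k$ searches of the second kind per window, run in parallel over
the windows, compute the values $z(F_i)$. This takes $\O(kq)$ passes. For the
last claim, take $q=\Theta(\log n/\log\log n)$. \qed
\end{proof}

\section{One Pass Is Not Enough}

\begin{theorem}\label{thm:lb1}
For $\alpha\ge1$, every one-pass $\alpha$-approximation of $z$ uses
$\Omega(n^{2^{-34\alpha}}/\alpha^2)$ bits. In particular, polylogarithmic space
forces $\alpha=\Omega(\log\log n)$.
\end{theorem}

The hard inputs list suffixes of labeled copies of a random tree. In the
incompressible case, a few hidden subtrees are overwritten while the list is
produced. A small memory cannot notice this, yet it makes each listed suffix cost
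many phrases.

\paragraph{The tree.}
Suppose the algorithm uses $S$ bits, and let $L=\lfloor16\alpha\rfloor+1$. Put
$T_{L+1}=1$, and for $h=L,L-1,\dots,1$ define
\[
P_h=\prod_{i=h+1}^{L+1}T_i,\qquad U_h=S(10LP_h)^2,\qquad
K_h=T_{h+1}U_h+1,\qquad T_h=2K_h .
\]
Let $m=P_0=T_1\cdots T_L$. Take an ordered tree of height $L$ in which each vertex
of height $h\ge1$ has $K_h$ children. These form $T_{h+1}$ consecutive
\emph{groups} of size $U_h$, followed by one last child. \emph{Select} the root
and, recursively, one uniformly random child in each group of each selected
vertex. There are $P_h$ selected vertices of height $h-1$.

Consider the $m$ tuples $\mathbf t=(t_L,\dots,t_1)$ with $t_h\in[1..T_h]$, and
put $t_{L+1}=1$. The \emph{path} of $\mathbf t$ is $v_L,\dots,v_0$, where $v_L$
is the root and $v_{h-1}$ is the selected child in group $t_{h+1}$ of $v_h$. The
vertex $v_{h-1}$ determines, and is determined by, $(t_L,\dots,t_{h+1})$.

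Each leaf holds a uniformly random letter from a set of size $100m^2$. For a leaf
$v$, let $W(v,\mathbf t)$ be its current letter. For $v$ of height $h\ge1$, let
$W(v,\mathbf t)$ be the concatenation of the strings of its children, followed by
a marker $\#_{h,t_h}$. The markers are distinct new letters. Note that
$W(v,\mathbf t)$ depends on $\mathbf t$ only through $t_1,\dots,t_h$.

\paragraph{The text.}
The text starts with a \emph{prologue}. For $h=1,\dots,L$ in turn, it lists
$W(v,\mathbf t)$ for all $v$ of height $h$ and all $(t_h,\dots,t_1)$. Then, for
each $\mathbf t$ in lexicographic order, the text has a \emph{row}: the suffix of
$W(v_L,\mathbf t)$ starting at the leaf $v_0$. The rows whose paths contain a
given vertex are consecutive, and all later rows start to the right of it. We
finally pad to length $n$.

In the \textsc{yes} distribution the letters never change. In the \textsc{no}
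distribution, each selected vertex $v$ other than the root causes a
\emph{redraw}. Just before the first row whose path contains $v$, all leaves
below $v$ receive new independent letters. Ancestors are redrawn before
descendants.

The tree has $m2^{-L}$ leaves, so every string $W$ has length at most $m$ and at
most $(L+1)m2^{-L}\le m$ letters are drawn. The prologue lists $m2^{h-L}$ strings
of height $h$. Before padding, the text thus has length at most $3m^2$, and it
needs at most $102m^2$ different symbols. Put $B=400SL^2$. Since
$T_h\le4P_hU_h$, we have $P_{h-1}\le BP_h^4$, and so $m\le B^{(4^L-1)/3}$. The
construction therefore fits whenever $n\ge B^{4^L}$.

\begin{lemma}\label{lem:gap1}
A \textsc{yes} text has $z\le8m$. A \textsc{no} text has $z>mL/2$ with
probability at least $0.99$.
\end{lemma}
\begin{proof}
Fix $v$ of height $h$ and $t_1,\dots,t_{h-1}$. The $T_h$ corresponding strings in
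the prologue differ only in their last letter. The first costs at most $K_h+1$
phrases, one per child and one for the marker. Each of the others costs at most
two. This is at most $3T_h$ in total, so the prologue costs at most
$\sum_h3m2^{h-L}\le6m$. Each \textsc{yes} row occurs in the prologue. Hence
$z\le7m+2\le8m$.

In a \textsc{no} text, all drawn letters are distinct with probability at least
$0.99$. Assume that they are. In row $\mathbf t$, let $F_h$ be the fragment from
the last leaf below $v_{h-1}$ to the marker closing $v_h$. Its first letter comes
from the redraw of $v_{h-1}$, because last children are never selected. This
letter appears only in rows whose paths contain $v_{h-1}$, once in each. Those
rows agree on $t_L,\dots,t_{h+1}$ and have the same layout from this leaf onward.
The fragment $F_h$ contains markers of all heights $1,\dots,h$, which fix the
remaining coordinates. So its string occurs only once, and $F_h$ is fresh.

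The fragment $F_{h+2}$ starts in the last child of $v_{h+1}$, which is to the
right of $v_h$. Thus $F_1,F_3,\dots$ are disjoint, and each row contains at least
$L/2$ disjoint fresh fragments. \qed
\end{proof}

\begin{lemma}\label{lem:hybrid}
The output distributions of the algorithm on \textsc{yes} and \textsc{no} texts
are within distance $1/10$.
\end{lemma}
\begin{proof}
We may fix the algorithm's random bits. Let hybrid $i$ perform only the first $i$
redraws. We compare hybrids $i-1$ and $i$. Redraw $i$ concerns the selected child
$v$ in some group of size $U=U_h$. Its index $J$ in the group is uniform. Let
$Y_1,\dots,Y_U$ be the tuples of letters below the members of the group just
before this redraw. Fix the selections for all earlier redraws, and all other
letters drawn so far. The $Y_j$ are then independent and uniform.

The memory $M$ before the first row through $v$ is a function of
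$Y_1,\dots,Y_U$, and is independent of $J$. The rest of the text is generated in
the same way in both hybrids from $J$, from $Y_{>J}$, and from the letters below
$v$. These letters are $Y_J$ in one hybrid and an independent copy of $Y_J$ in the
other. By the chain rule,
\[
\sum_{j=1}^U\mathrm I(Y_j;M,Y_{>j})=\sum_{j=1}^U\mathrm I(Y_j;M\mid Y_{>j})\le S .
\]
By Pinsker's inequality and concavity, the outputs in the two hybrids are within
distance $\sqrt{S/U_h}=1/(10LP_h)$. There are $P_h$ redraws for each
$h\in[1..L]$, so the distances sum to at most $1/10$. \qed
\end{proof}

As $L/2>8\alpha$, Lemma~\ref{lem:gap1} shows that an $\alpha$-approximation
distinguishes the two distributions with advantage at least $1/3-0.01$. This
contradicts Lemma~\ref{lem:hybrid}, so the construction cannot fit. Hence
$n<(400SL^2)^{4^L}$, and $L\le17\alpha$ gives Theorem~\ref{thm:lb1}.

\section{Getting Below Factor Two}

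\begin{theorem}\label{thm:lb2}
For every $\eps>0$ there is a constant $c>0$ such that every $p$-pass
$(2-\eps)$-approximation of $z$ uses at least $n^{c/p}/(2p)$ bits. In particular,
polylogarithmic space forces $p=\Omega(\log n/\log\log n)$.
\end{theorem}

\paragraph{The crossover problem.}
Alice, Bob and Charlie hold strings $x$, $x'$ and $y$ in $\Sigma^\ell$,
respectively. The string $y$ is uniform, and a hidden index $j$ is uniform in
$[1..\ell]$. We set $x[1..a]=y[1..a]$ and $x'[b+1..\ell]=y[b+1..\ell]$. All other
letters are independent and uniform. In the \textsc{yes} distribution
$(a,b)=(j,j)$, so $y$ is a prefix of $x$ followed by a suffix of $x'$. In the
\textsc{no} distribution $(a,b)=(j-1,j)$, so $y[j]$ is independent of all other
letters. The players broadcast $r$ messages of $S$ bits, speaking in a fixed
order.

Standard round elimination does not remove Charlie's messages. Alice and Bob
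together know all but at most one letter of $y$, so a short hash of $y$ can be
very informative. We therefore keep Charlie's messages, and show that those of
the other two hardly depend on the exact values of $a$ and $b$. This calls for a
version of the usual chain rule argument in which a message is evaluated under
the wrong input distribution.

\begin{lemma}\label{lem:step}
Let $\mu,\nu$ be distributions on $\Sigma^\ell$, where $\nu$ has full support and
$\KL(\mu\|\nu)\le D$ for some $D\ge1$. Consider a randomized $S$-bit message
computed from $x\sim\nu$. Let $\kappa_t(y)$ be its distribution conditioned on
$x[1..t]=y[1..t]$. Then for any $0\le t_0\le\dots\le t_N\le\ell$,
\[
\frac1N\sum_{i=1}^N\E_{y\sim\mu}\,
\TV\bigl(\kappa_{t_i}(y),\kappa_{t_{i-1}}(y)\bigr)\le3\,(S^2D/N)^{1/4}.
\]
\end{lemma}
\begin{proof}
Given $y[1..t_{i-1}]$, let $\mu_i$ and $\nu_i$ be the conditional distributions
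of $y[t_{i-1}+1..t_i]$ under $\mu$ and $\nu$. Put $e_i=\TV(\mu_i,\nu_i)$ and
$e=\sqrt{D/N}$. The chain rule, Pinsker's inequality and concavity give
$\frac1N\sum_i\E_\mu e_i\le e$.

Still given this prefix, we have $\kappa_{t_{i-1}}=\E_{\nu_i}\kappa_{t_i}$.
Define
\[
I_i=\E_{\nu_i}\KL(\kappa_{t_i}\|\kappa_{t_{i-1}})
=\mathrm H(\kappa_{t_{i-1}})-\E_{\nu_i}\mathrm H(\kappa_{t_i}).
\]
Distances lie in $[0,1]$ and these entropies lie in $[0,S]$. Changing the measure
from $\nu_i$ to $\mu_i$ therefore gives
\[
\E_{\mu_i}\TV(\kappa_{t_i},\kappa_{t_{i-1}})\le\sqrt{I_i}+e_i,\qquad
I_i\le\mathrm H(\kappa_{t_{i-1}})-\E_{\mu_i}\mathrm H(\kappa_{t_i})+Se_i .
\]
Under $\E_\mu$ the entropies telescope, so $\frac1N\sum_i\E_\mu I_i\le S/N+Se$.
The average in the statement is thus at most $\sqrt{S/N+Se}+e$. If $e\le1$, then
$1/N\le e$ and this is at most $3\sqrt{Se}$. If $e>1$, the claim is trivial. \qed
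\end{proof}

\begin{lemma}\label{lem:cross}
Let $\ell=K^r$, $0<\eta<1$ and $\lambda=r(S+\log(1/\eta))$. The \textsc{yes} and
\textsc{no} transcripts of any deterministic protocol are within distance
$2r\eta+12r(S^2\lambda/K)^{1/4}$.
\end{lemma}
\begin{proof}
Modify the protocol so that each message is replaced, with probability $\eta$, by
a uniformly random one. This moves each transcript distribution by at most
$r\eta$. Every message value now has probability at least $\eta2^{-S}$, whatever
the input and the history.

Fix a history $\pi$ of $k-1$ messages, and suppose that Alice speaks next. Let
$\nu(x)$ be proportional to the product of the probabilities with which Alice,
holding $x$, sends her messages in $\pi$. Define $\kappa_t$ from $\nu$ and her
next message as in Lemma~\ref{lem:step}. Given $y$ and $j$, the strings $x$ and
$x'$ are independent, and the probability of $\pi$ is a product of one factor per
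player. Hence, given $y$, $j$ and $\pi$, her next message has distribution
$\kappa_a(y)$. Symmetrically, the distribution of a message of Bob is a function
$\kappa'_b(y)$ of the suffix after $b$. That of a message of Charlie depends only
on $y$ and $\pi$.

Split $(0,\ell]$ recursively into $K$ equal parts. Let $(a_k,b_k]$ be the part of
length $K^{r-k}$ that contains $j$. In both distributions,
$a,b\in[a_k..b_k]$. Define a \emph{simulated} transcript from $y$ and $j$ as
follows. Draw message $k$ from $\kappa_{a_k}(y)$ if it is Alice's, from
$\kappa'_{b_k}(y)$ if it is Bob's, and from the true distribution if it is
Charlie's. The simulation is the same for \textsc{yes} and \textsc{no}.

Couple the real and simulated transcripts one message at a time. The probability
that they first differ at Alice's message $k$ is at most
$\E\,\TV(\kappa_a(y),\kappa_{a_k}(y))$, where the history $\pi$ is drawn from the
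\emph{simulation}. To bound this, condition on $\pi$ and on $(a_{k-1},b_{k-1}]$.
The simulated history uses $j$ only through this interval. So $j$ is uniform in
the interval and independent of $y$.

Let $\mu$ be the conditional distribution of $y$. Both $\mu$ and $\nu$ are
proportional to products of at most $r$ factors in $[\eta2^{-S},1]$. Each is thus
pointwise within a factor $2^\lambda$ of uniform, and
$\KL(\mu\|\nu)\le2\lambda$. Now also fix $j-a_k$. There remain $K$ equally likely
pairs $(a_k,a)$. Listed in order after $t_0=a_{k-1}$, they form a nondecreasing
sequence with $N=2K$ steps. The pairs are half of these steps, so
Lemma~\ref{lem:step} bounds their average distance by $6(S^2\lambda/K)^{1/4}$.

The same bound holds for Bob's messages, by reversing the strings. Charlie's
messages cause no first difference. Each of the two modified transcript
distributions is therefore within $6r(S^2\lambda/K)^{1/4}$ of the simulated one.
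\qed
\end{proof}

\paragraph{The text.}
One crossover instance saves one phrase. We reuse several instances many times,
so that these savings account for almost half of the factorization.

Let $Q$ be a constant to be chosen. Order the $E=\binom Q2$ edges of the complete
graph on $[1..Q]$ arbitrarily. Give each edge $e=\{u,v\}$, with $u<v$, an
independent instance $(x_e,x'_e,y_e)$. Assign the string $x_e$ to $u$ and the
string $(x'_e)^R$ to $v$. Let $D_u$ be the concatenation, in edge order, of the
strings assigned to $u$. Let $D_{u,e}$ be its prefix formed by the edges before
$e$, and put
\[
Y_e=D_{u,e}\;y_e\;D_{v,e}^R .
\]
Let $m=Q\ell$, and take distinct new markers $\#_{u,t}$ for $t\in[1..m]$. The
text consists of one \emph{part} for each vertex $u$, followed by one part for
each edge $e=\{u,v\}$, followed by padding. The two kinds of part are
\[
\prod_{t=1}^m D_u^R\,\#_{u,t}\,D_u
\qquad\text{and}\qquad
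\prod_{t=1}^m \#_{u,t}\,Y_e\,\#_{v,t}\,Y_e^R .
\]
We take $|\Sigma|=100Q^4\ell$.

\begin{lemma}\label{lem:gap2}
If all instances are \textsc{yes}, then $z\le5Qm+E(2m+1)+2$. If all are
\textsc{no}, then $z\ge E(4m-1)$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
Since $|D_u|\le m$, a vertex part costs at most $2m$ phrases for the first copies
of $D_u^R$ and $D_u$, and at most $3m$ for everything else. In a \textsc{yes}
instance, $Y_e=AB^R$ for a prefix $A$ of $D_u$ and a prefix $B$ of $D_v$. The
part of $e$ then splits into $2m+1$ pieces of the forms $\#_{u,1}A$,
$B^R\#_{v,t}B$, $A^R\#_{u,t}A$ and $A^R$. Each occurs in a vertex part.

In the \textsc{no} case, let $c_e$ be the letter of $y_e$ at its hidden index.
With probability at least $0.99$, every $c_e$ differs from all other letters of
all instances. It then occurs only in the part of $e$, where $2m$ distinct
markers alternate with $2m$ copies of $c_e$. Consider the $4m-1$ fragments
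running from one of these symbols to the next, inclusive. They have disjoint sets
of inner boundaries.

Each such fragment has $c_e$ at one end and its only marker at the other. An
earlier occurrence would contain $c_e$, so it would meet the part of $e$. It
cannot extend to the right of this part, since it is earlier. It cannot extend to
the left, since the part begins with a marker. But each marker occurs only once
in the part. So all these fragments are fresh. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lb2}.}
As $m\ge Q$, the ratio of the two bounds in Lemma~\ref{lem:gap2} tends to $2$ as
$Q$ grows, uniformly in $\ell$. Fix $Q=Q(\eps)$ so that it exceeds $2-\eps$.
Suppose that a $p$-pass $(2-\eps)$-approximation uses $S$ bits. Put $r=pQ^2$ and
$\eta=1/(100rQ^2)$. Take the least $K$ for which the bound in
Lemma~\ref{lem:cross} is at most $1/(25Q^2)$, and let $\ell=K^r$. Then
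$K=(2Sp)^{\O(1)}$. Hence the text and its alphabet fit whenever
$n\ge(2Sp)^{Cp}$, for a constant $C=C(\eps)$.

Assume that they fit. The algorithm then distinguishes all-\textsc{yes} from
all-\textsc{no} texts with advantage at least $1/3-0.01$. Switch the instances
from \textsc{yes} to \textsc{no} one at a time. For some edge $e=\{u,v\}$ the
advantage is more than $1/(25Q^2)$. By averaging, it remains so after we fix the
other instances and the algorithm's random bits suitably.

Now $x_e$ affects only the part of $u$ and the parts of later edges at $u$.
Likewise, $x'_e$ affects only the part of $v$ and the parts of later edges at $v$.
The string $y_e$ affects only the part of $e$. No other edge meets both $u$ and
$v$, so every part is known to one of the three players.

The players simulate the algorithm, broadcasting its memory after each part. The
owner of the last part also supplies the padding, and in the last pass announces
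the decision. This takes at most $p(Q+E)\le r$ messages, contradicting
Lemma~\ref{lem:cross}. Therefore $n<(2Sp)^{Cp}$, which is the theorem with
$c=1/C$. \qed

\section{Future Work}

Two ranges remain open. With a constant number of passes and polylogarithmic
space, the best achievable factor lies between $2$ and $3$. With one pass, it
lies between $\Omega(\log\log n)$ and $\O(\log n)$. The latter upper bound comes
from estimating $|V|$ by $2^j|V_j|$, an idea in the spirit of~\cite{cm}. Indeed,
extending each LZ77 phrase except the last by one letter gives $z-1$ fresh
fragments with disjoint sets of inner boundaries, so $|V|\ge z-1$ by
Lemma~\ref{lem:anchors}.

The algorithms work for all polynomial integer alphabets, but the lower bounds use
large ones. We do not know whether the threshold $2$ persists for binary strings.
Finally, we have not optimized the logarithmic factors or implemented the
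algorithms. It would be useful to learn how far below $3z$ the quantity $\bar z$
lies on real collections.

\end{document}
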